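\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\BMO}{\mathrm{BMO}^{-1}}
\newcommand{\VMO}{\mathrm{VMO}^{-1}}

\begin{document}

\title[Inhomogeneous Navier--Stokes equations]{A short proof of existence for the 3D inhomogeneous Navier--Stokes system with initial velocity in $\VMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Nguyen, Shao, Wei, Zhang and Zhang on local strong solutions of the three-dimensional inhomogeneous incompressible Navier--Stokes equations with $C^1$ density and velocity in $L^2\cap\VMO$, including all its estimates. We freeze the density once on each parabolic cylinder and control the error by the energy. The same estimate yields their global existence theorem, with the hypothesis $\rho_0\in C^2$ relaxed to $\rho_0\in C^\gamma$, $\gamma>1/2$.
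\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{INS}
\begin{cases}
\p_t\rho+u\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\R^3,\\
\p_t(\rho u)+\dv(\rho u\otimes u)-\Delta u+\na P=0,\\
\dv u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
for a viscous incompressible fluid with density $\rho$, velocity $u$ and pressure $P$. We always assume
\begin{equation}\label{data}
0<C_1\le\rho_0\le C_2<\infty,\qquad u_0\in L^2(\R^3),\qquad \dv u_0=0.
\end{equation}
For $x_0\in\R^3$ and $r>0$, the transformation
\begin{equation}\label{scale}
(\rho^{x_0,r},u^{x_0,r},P^{x_0,r})(t,x):=(\rho,\,ru,\,r^2P)(r^2t,x_0+rx)
\end{equation}
takes solutions to solutions. A norm that it leaves unchanged is called \emph{critical}.

For constant density, finite energy weak solutions go back to Leray \cite{L34}, and the critical theory to Fujita and Kato \cite{FK64}. Koch and Tataru \cite{KT01} solved the equations globally for small data in $\BMO$ and locally for data in $\VMO$. In the larger space $\dot B^{-1}_{\infty,\infty}$ the problem is ill-posed \cite{BP08}.

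For variable density, the theory of weak solutions is presented in \cite{PL96}. Well-posedness in critical Besov spaces was proved by Danchin \cite{D03} for nearly constant density, and by Abidi, Gui and Zhang \cite{AGZ12} without that restriction. Densities that are only bounded above and below are treated in \cite{PZZ13,Z20}. Closer to the endpoint, and with $\|\rho_0-1\|_{L^\infty}$ small, global solutions are known when $\PP(\rho_0u_0)$ is small in $\dot B^{-1+3/p}_{p,\infty}$, $3<p<\infty$ \cite{HSWZZ}, or when $u_0$ is small in certain subspaces of $\BMO$ \cite{DV}. Here $\PP$ is the Leray projector. Hu, Nguyen, Shao, Wei, Zhang and Zhang \cite{H26} reached the Koch--Tataru spaces for finite energy data. They proved local existence for $\rho_0\in C^1$ and $u_0\in\VMO$, and a global result for $\rho_0\in C^2$. Our aim is a short proof of both theorems.

\subsection{Functional setting and main results}
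We use the norms of \cite{H26}. For $b,T\in(0,\infty]$, let
\begin{align*}
\|u\|_{V^b_T}&:=\sup_{x\in\R^3,\,0<R<b}R^{-\frac32}\|u\|_{L^2((0,\min\{T,R^2\})\times B(x,R))},\\
\|u_0\|_{\BMO_b}&:=\sup_{0<t\le b^2}t^{\frac12}\|e^{t\Delta}u_0\|_{L^\infty}+\|e^{t\Delta}u_0\|_{V^b_\infty}.
\end{align*}
Then $\BMO=\BMO_\infty$, and $u_0\in\VMO$ means that $\|u_0\|_{\BMO_b}\to0$ as $b\to0$. With $\kappa=\frac1{700}$, $\varkappa_1=\frac{18}{35}$, $\varkappa_2=\frac57$, and suprema over $0<s<t\le T$, put
\begin{align*}
\|u\|_{X^1_T}&:=\|u\|_{V^b_T}+\sup t^{\frac12}\|u(t)\|_{L^\infty}+\sup t^{1+\frac\kappa2}\|\na u(t)\|_{\dot C^\kappa}\\
&\qquad+\sup s^{\frac12+\varkappa_1}\frac{\|u(t)-u(s)\|_{L^\infty}}{(t-s)^{\varkappa_1}},\\
\|u\|_{X^2_T}&:=\sup t^{\frac5{12}}\|u(t)\|_{L^{12}}+\sup s^{\frac5{12}+\varkappa_2}\frac{\|u(t)-u(s)\|_{L^{12}}}{(t-s)^{\varkappa_2}},\\
\mathcal E_T(u)&:=\|(u,t^{\frac12}\na u,tu_t)\|_{L^\infty(0,T;L^2)}+\|(\na u,t^{\frac12}u_t,t\na u_t)\|_{L^2(0,T;L^2)},
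\end{align*}
and $\|u\|_{X_T}:=\|u\|_{X^1_T}+\|u\|_{X^2_T}$. When $T=\infty$, we read $[0,T]$ as $[0,\infty)$.

A \emph{strong solution} on $[0,T]$ is a distributional solution of \eqref{INS} such that $\rho$ is continuous on $[0,T]\times\R^3$ with values in $[C_1,C_2]$, $u\in C([0,T];L^2)$, and $u_t,\na^2u,\na P\in L^\infty_{\rm loc}((0,T];L^2)$. The positive constants $c_0$ and $C$, and those implicit in $\lesssim$, depend only on $C_1$ and $C_2$.

\begin{thm}\label{local}
Assume \eqref{data}, $\|\rho_0\|_{C^1}<\infty$ and $0\ne u_0\in\VMO$. Let $0<\e_0\le\min\{c_0/4,\|u_0\|_{L^2}\}$, and let $b\in(0,1)$ satisfy
\begin{equation}\label{choiceb}
\|u_0\|_{\BMO_b}\le\e_0,\qquad \|\na\rho_0\|_{L^\infty}\bigl(b+b^{\frac12}\|u_0\|_{L^2}\bigr)\le\e_0,
\end{equation}
as every sufficiently small $b$ does. Then \eqref{INS} has a strong solution on $[0,T]$, $T=b^2$, with
\[
\|u\|_{X_T}\le C\e_0^{\frac56}\|u_0\|_{L^2}^{\frac16},\qquad \mathcal E_T(u)\le C\|u_0\|_{L^2}.
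\]
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.1]{H26}, where the first bound has the additional factor $\|\rho_0\|_{C^1}\ge C_1$. If $u_0=0$, then $(\rho_0,0)$ is a solution. As in \cite{H26}, uniqueness is not asserted.
\end{rmk}

The global result is \cite[Theorem 1.2]{H26} with $C^\gamma$ in place of $C^2$.

\begin{thm}\label{global}
Let $\gamma\in(\frac12,1]$ and $M>0$. There is $\e_2=\e_2(M,\gamma)\in(0,\frac12)$ such that \eqref{INS} has a global strong solution whenever $\dv u_0=0$ and
\[
\|u_0\|_{L^2}+\|\rho_0\|_{C^\gamma}\le M,\qquad \|\rho_0-1\|_{L^\infty}+\|u_0\|_{\BMO}<\e_2.
\]
\end{thm}

Both theorems follow from one scale-invariant statement. For $0<r\le\infty$, write
\[
\omega(r):=\sup_{|x-y|\le r}|\rho_0(x)-\rho_0(y)|.
\]

\begin{thm}\label{main}
Assume \eqref{data}, with $\rho_0$ uniformly continuous. Let $b\in(0,\infty]$ and
\begin{equation}\label{eps}
\e:=\|u_0\|_{\BMO_b}+\|u_0\|_{L^2}\sup_{0<r\le b}r^{-\frac12}\omega(r).
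\end{equation}
If $\e+\omega(b)<c_0$, then \eqref{INS} has a strong solution on $[0,T]$, $T=b^2$, with
\begin{equation}\label{bounds}
\|u\|_{X^1_T}\le C\e,\qquad \|u\|_{X^2_T}\le C\e^{\frac56}\|u_0\|_{L^2}^{\frac16},\qquad \mathcal E_T(u)\le C\|u_0\|_{L^2}.
\end{equation}
\end{thm}

\subsection{Ideas and outline}\label{ideas}
Let $B_R=B(0,R)$, $Q=(0,1)\times B_1$ and $Q^+=(\frac12,1)\times B_1$, and write $\|v\|_{W^{2,1}_q}=\|(v,\na v,\na^2v,v_t)\|_{L^q}$. We propagate a single critical norm,
\begin{equation}\label{N}
N_T(u):=\sup_{x_0\in\R^3,\ 0<r\le\sqrt T}\Bigl(\|u^{x_0,r}\|_{L^2(Q)}+\|u^{x_0,r}\|_{W^{2,1}_{10}(Q^+)}\Bigr).
\end{equation}
All the components of $X_T$ follow from it by Sobolev embedding and interpolation with the energy.

By scaling, it suffices to estimate the two terms in \eqref{N} for $x_0=0$ and $r=1$. We freeze the density at the origin and set
\begin{gather*}
\nu:=1/\rho_0(0),\qquad a:=\nu\rho-1,\qquad a_0:=a|_{t=0},\qquad \dot u:=u_t+u\cdot\na u,\\
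Sf(t):=\int_0^te^{\nu(t-s)\Delta}\PP f(s)\,ds.
\end{gather*}
For a smooth solution, the momentum equation can be written in two ways:
\[
u_t-\nu\Delta u+\nu\na P=-\dv(\nu\rho u\otimes u)-\p_t(au)=-\dv(u\otimes u)-a\dot u.
\]
Since $S\p_tg=\p_tS(g-g(0))$, the first form gives
\begin{equation}\label{D1}
u=e^{\nu t\Delta}u_0-S\dv(\nu\rho u\otimes u)-\p_tS(au-a_0u_0)=:u_L+u_N+u_R.
\end{equation}
Fix a smooth function $\chi(t)$ equal to $0$ for $t\le\frac18$ and to $1$ for $t\ge\frac14$. The second form gives
\begin{equation}\label{D2}
\chi u=S(\chi'u)-S\dv(\chi u\otimes u)-S(\chi a\dot u)=:v_L+v_N+v_R.
\end{equation}
We use \eqref{D1} in $L^2(Q)$ and \eqref{D2} in $W^{2,1}_{10}(Q^+)$. The main point is that the remainders $u_R$ and $v_R$ need only maximal regularity and the energy estimates. At scale $r$ the energy norm has size $r^{-1/2}\|u_0\|_{L^2}$, while the frozen coefficient contributes a factor $\omega(r)$. Their product is the second term in \eqref{eps}. No regularity of $\rho(t)$ enters the estimate.

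The idea of freezing the density and controlling lower order terms by the energy comes from \cite{H26}. There the freezing point moves with $x$, and each component of $X_T$ is estimated for each of five Duhamel terms, using space and time H\"older bounds for $\rho$. Norms that combine a Carleson condition with $L^p$ bounds on upper half cylinders are due to Koch and Lamm \cite{KL12}. We also borrow their reduction to unit scale and their use of an energy inequality together with a pointwise bound. The time-weighted energy estimates follow \cite{Ho95,PZZ13,H26}.

Section \ref{s2} collects classical tools. Sections \ref{s3} and \ref{s4} estimate the critical terms and the remainders. Section \ref{s5} proves Theorems \ref{main} and \ref{local}, and Section \ref{s6} proves Theorem \ref{global}. The energy estimates are in the Appendix.

\section{Preliminaries}\label{s2}

Call a solution \emph{smooth} if $C_1\le\rho\le C_2$ and $\rho-\bar\rho$, $u$, $\na P$ are $C^\infty$ functions of time with values in $H^\infty=\bigcap_kH^k(\R^3)$, for some constant $\bar\rho>0$. We use three classical facts.

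\smallskip
\noindent\textbf{(a) Local existence} \cite{D04}. Data satisfying \eqref{data} with $\rho_0-\bar\rho,u_0\in H^\infty$ generate a smooth solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, some Sobolev norm of $(\rho-\bar\rho,u)$ is unbounded on $[0,T^*)$.

\smallskip
\noindent\textbf{(b) Parabolic Sobolev embedding} \cite[Ch.~II, Lemma 3.3]{LSU}. The norm of $v$ in $W^{2,1}_{10}(Q^+)$ controls, on $\overline{Q^+}$, the suprema of $|v|$ and $|\na v|$, the $\frac12$-H\"older seminorm of $\na v$ in $x$, and the $\frac34$-H\"older seminorm of $v$ in $t$.

\smallskip
\noindent\textbf{(c) The Stokes system.} Let $\nu\in[1/C_2,1/C_1]$. Maximal regularity for the heat equation \cite[Ch.~IV]{LSU} and the $L^q$ boundedness of $\PP$ give
\begin{equation}\label{MR}
\|Sf\|_{W^{2,1}_q((0,1)\times\R^3)}\lesssim\|f\|_{L^q((0,1)\times\R^3)},\qquad q\in\{2,10\}.
\end{equation}
For $0\le k\le3$ and $t\ge0$, the kernel of $\na^ke^{\nu t\Delta}\PP$ is bounded by $C|x|^{-3-k}$ at $x\neq0$ \cite[Ch.~11]{LR}.

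\begin{lem}\label{point}
Let $u$ be smooth on $[0,T]$ and $N=N_T(u)$. For $0<s<t\le T$,
\begin{gather}
t^{\frac12}\|u(t)\|_{L^\infty}+t\|\na u(t)\|_{L^\infty}+t^{\frac54}\|\na u(t)\|_{\dot C^{1/2}}\lesssim N,\label{P1}\\
\|u(t)-u(s)\|_{L^\infty}\lesssim Ns^{-\frac12}\min\{1,(t-s)/s\}^{\frac34}.\label{P2}
\end{gather}
\end{lem}

\begin{proof}
Apply (b) to $u^{x_0,\sqrt t}$ for every $x_0$. This gives the two supremum bounds, the bound on $\na u(t,x)-\na u(t,y)$ for $|x-y|\le\sqrt t$, and \eqref{P2} for $t\le2s$. The remaining cases follow from the supremum bounds.
\end{proof}

\begin{lem}\label{far}
Let $f\in L^\infty(0,1;L^2)$ vanish on $(0,1)\times B_2$, and let $\p^j$ be a space derivative of order $j\in\{0,1\}$. Set $m(t)=\int|y|^{-3-j}|f(t,y)|\,dy$. Then
\[
\|S\p^jf\|_{L^\infty(Q)}\lesssim\|m\|_{L^1(0,1)},\qquad \|S\p^jf\|_{W^{2,1}_\infty(Q)}\lesssim\|m\|_{L^\infty(0,1)}.
\]
\end{lem}

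\begin{proof}
If $|x|<1$ and $|y|\ge2$, then $|x-y|\ge|y|/2\ge1$. The kernel bounds in (c) therefore give $|\na^kS\p^jf|\lesssim\|m\|_{L^1}$ for $k\le2$, and $|\PP\p^jf(t)|\lesssim m(t)$, on $Q$. For the time derivative use $\p_tSg=\nu\Delta Sg+\PP g$.
\end{proof}

Until the end of Section \ref{s4}, we assume that
\begin{equation}\label{H}
(\rho,u,P)\text{ is a smooth solution on }[0,1]\text{ and }N:=N_1(u)\le1.
\end{equation}
We keep the notation of Section \ref{ideas}, and put $\delta:=\omega(1)$ and $E:=\|u_0\|_{L^2}$.

\begin{lem}\label{density}
For $0\le t\le1$ and $x\in\R^3$, we have $|a(t,x)|\lesssim\delta(1+|x|)$.
\end{lem}

\begin{proof}
The density is constant along trajectories. Hence $\rho(t,x)=\rho_0(y)$ for some $y$ with $|y-x|\le\int_0^t\|u\|_{L^\infty}\,ds\le C$, by \eqref{P1}. Since $\omega$ is subadditive,
\[
|\rho_0(y)-\rho_0(0)|\le(1+|y|)\,\omega(1)\lesssim\delta(1+|x|).\qedhere
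\]
\end{proof}

\section{Estimates for critical terms}\label{s3}

\begin{prop}\label{lin}
Under \eqref{H},
\[
\|u_L\|_{L^2(Q)}\lesssim\|u_0\|_{\BMO_1},\qquad
\|v_L\|_{W^{2,1}_{10}(Q^+)}\lesssim\sup_{y\in\R^3}\|u\|_{L^2((0,1)\times B(y,1))}.
\]
\end{prop}

\begin{proof}
We have $\|u_L\|^2_{L^2(Q)}=\nu^{-1}\int_0^\nu\int_{B_1}|e^{s\Delta}u_0|^2\,dx\,ds$. The part $s\le1$ is controlled by the definition of $\BMO_1$. For $s\ge1$, use $\|e^{s\Delta}u_0\|_{L^\infty}\le\|e^\Delta u_0\|_{L^\infty}\le\|u_0\|_{\BMO_1}$.

Since $\PP u=u$, for $t\in[\frac12,1]$ we have
\[
v_L(t)=\int_{1/8}^{1/4}\chi'(s)\,e^{\nu(t-s)\Delta}u(s)\,ds.
\]
Here $t-s\in[\frac14,1]$, so the heat kernel and its derivatives of order at most two are $O(e^{-|x|})$. Summing over unit balls centered on $\mathbb Z^3$ gives the second bound.
\end{proof}

The first half of the next proposition is the bilinear estimate of Koch and Tataru \cite{KT01}.

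\begin{prop}\label{nonlin}
Under \eqref{H},
\[
\|u_N\|_{L^2(Q)}+\|v_N\|_{W^{2,1}_{10}(Q^+)}\lesssim N^2.
\]
\end{prop}

\begin{proof}
By \eqref{P1} and \eqref{N}, the tensor $F=\nu\rho u\otimes u$ satisfies
\begin{equation}\label{F}
t\|F(t)\|_{L^\infty}\lesssim N^2,\qquad \int_0^{r^2}\!\!\int_{B(y,r)}|F|\lesssim N^2r^3\qquad(0<t,r\le1,\ y\in\R^3).
\end{equation}
Split $F=F_1+F_2$, where $F_1=\mathbf 1_{B_2}F$. Lemma \ref{far} and a covering by unit balls give
\[
\|S\dv F_2\|_{L^\infty(Q)}\lesssim\int_0^1\!\!\int_{|y|\ge2}|y|^{-4}|F|\lesssim N^2.
\]
Next let $z$ solve $z_t-\nu\Delta z=F_1$ with $z(0)=0$, so that $S\dv F_1=\PP\dv z$. By \eqref{F} and a covering by balls of radius $\sqrt t$,
\[
|z(t,x)|\lesssim t^{-\frac32}\int_0^{t/2}\!\!\int e^{-|x-y|/\sqrt t}|F(s,y)|\,dy\,ds+\int_{t/2}^t\|F(s)\|_{L^\infty}\,ds\lesssim N^2.
\]
Testing the equation for $z$ with $z$, we obtain, with all norms on $(0,1)\times\R^3$,
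\[
\|S\dv F_1\|_{L^2}^2\lesssim\nu\|\na z\|_{L^2}^2\le\|F_1\|_{L^1}\|z\|_{L^\infty}\lesssim N^4.
\]
This proves the bound for $u_N$.

For $v_N$, let $G=\chi u\otimes u$. Then $|G|+|\na G|\lesssim N^2$ by \eqref{P1}. Choose $\phi\in C_c^\infty(B_3)$ with $\phi=1$ on $B_2$. Apply \eqref{MR} to $S\dv(\phi G)$, and Lemma \ref{far} with $j=1$ to $S\dv((1-\phi)G)$. Both terms are $O(N^2)$ in $W^{2,1}_{10}(Q)$.
\end{proof}

\section{Estimates for remainder terms}\label{s4}

Both remainders are handled by a localized form of maximal regularity.

\begin{lem}\label{locMR}
For $q\in\{2,10\}$ and $f\in L^\infty(0,1;L^2)$,
\[
\|Sf\|_{W^{2,1}_q(Q)}\lesssim\|f\|_{L^q((0,1)\times B_2)}+\sup_{0<t<1}\Bigl\|\frac{f(t)}{1+|x|}\Bigr\|_{L^2}.
\]
\end{lem}

\begin{proof}
Apply \eqref{MR} to $\mathbf 1_{B_2}f$, and Lemma \ref{far} with $j=0$ to the rest. Since $|y|^{-2}\in L^2(\R^3\setminus B_2)$, the Cauchy--Schwarz inequality gives
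\[
\int_{|y|\ge2}|y|^{-3}|f(t,y)|\,dy\lesssim\Bigl\|\frac{f(t)}{1+|y|}\Bigr\|_{L^2}.\qedhere
\]
\end{proof}

\begin{prop}\label{rem}
Under \eqref{H},
\[
\|u_R\|_{L^2(Q)}\lesssim\delta E,\qquad \|v_R\|_{W^{2,1}_{10}(Q^+)}\lesssim\delta N+\delta E.
\]
\end{prop}

\begin{proof}
By \eqref{P1}, the energy estimates of Lemma \ref{energy} apply and give $\|u(t)\|_{L^2}+t\|\dot u(t)\|_{L^2}\lesssim E$. With Lemma \ref{density}, this yields
\[
\Bigl\|\frac{au-a_0u_0}{1+|x|}\Bigr\|_{L^2}+\Bigl\|\frac{\chi a\dot u}{1+|x|}\Bigr\|_{L^2}\lesssim\delta E,\qquad 0<t<1.
\]
Lemma \ref{locMR} with $q=2$ now gives the bound for $u_R$.

Up to a null set, $(\frac18,1)\times B_2$ is covered by a fixed number of cylinders $(r^2/2,r^2)\times B(y,r)$ with $r^2\in\{\frac14,\frac12,1\}$. So \eqref{N}, \eqref{P1} and Lemma \ref{density} give
\[
\|\chi a\dot u\|_{L^{10}((0,1)\times B_2)}\lesssim\delta(N+N^2)\lesssim\delta N.
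\]
Lemma \ref{locMR} with $q=10$ gives the bound for $v_R$.
\end{proof}

\section{Local existence}\label{s5}

We begin with the a priori estimate, which also determines $c_0$.

\begin{prop}\label{apriori}
Let $b\in(0,\infty]$, and let $(\rho,u,P)$ be a smooth solution on a bounded interval $[0,T]$ with $T\le b^2$. Define $\e$ by \eqref{eps}. If $\e+\omega(b)<c_0$, then $N_T(u)\lesssim\e$.
\end{prop}

\begin{proof}
Write $N_\tau=N_\tau(u)$, and suppose that $N_\tau\le1$ for some $\tau\le T$. For $x_0\in\R^3$ and $r\le\sqrt\tau$, the rescaled solution \eqref{scale} satisfies \eqref{H}, with
\[
N\le N_\tau,\qquad \delta=\omega(r),\qquad E=r^{-\frac12}\|u_0\|_{L^2}.
\]
Thus $\delta\le\omega(b)$ and $\delta E\le\e$. The $\BMO_1$ norm of the rescaled initial velocity is $\|u_0\|_{\BMO_r}\le\e$. By \eqref{D1} and Propositions \ref{lin}, \ref{nonlin} and \ref{rem},
\[
\|u^{x_0,r}\|_{L^2(Q)}\lesssim\e+N_\tau^2.
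\]
As $x_0$ is arbitrary, this also bounds the supremum over $y$ in Proposition \ref{lin}. Then \eqref{D2} and the same three propositions give
\[
\|u^{x_0,r}\|_{W^{2,1}_{10}(Q^+)}\lesssim\e+\omega(b)N_\tau+N_\tau^2.
\]
Hence there is $A=A(C_1,C_2)\ge1$ such that
\[
N_\tau\le1\quad\Longrightarrow\quad N_\tau\le A\bigl(\e+\omega(b)N_\tau+N_\tau^2\bigr).
\]
Set $c_0=1/(16A^2)$. Then $N_\tau\le1/(4A)$ implies $N_\tau\le2A\e<1/(8A)$.

All derivatives of $u$ are bounded. So $r\mapsto u^{x_0,r}\in C^2(\overline Q)$ is Lipschitz on $[0,\sqrt T]$, uniformly in $x_0$, and vanishes at $r=0$. Therefore $N_\tau$ is continuous in $\tau$ and tends to $0$ as $\tau\to0$. It can never reach $1/(4A)$, and $N_T\le2A\e$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(i) Approximation.} Take $\phi\in C_c^\infty(\R^3;[0,1])$ equal to $1$ near $0$. Let $\bar\rho=\rho_0(0)$ and
\[
u_0^n=e^{\Delta/n}u_0,\qquad \rho_0^n=\bar\rho+\phi(\cdot/n)\bigl(e^{\Delta/n}\rho_0-\bar\rho\bigr).
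\]
Then $u_0^n\to u_0$ in $L^2$, $\rho_0^n\to\rho_0$ locally uniformly, and $\inf\rho_0\le\rho_0^n\le\sup\rho_0$. Convolution with a probability density increases neither the $L^2$ norm, nor the $\BMO_b$ norm, nor a modulus of continuity. So the modulus $\omega_n$ of $\rho_0^n$ satisfies
\[
\omega_n(r)\le\omega(r)+C\min\{1,r/n\}\le\omega(r)+C(r/n)^{\frac12},\qquad \omega_n(\infty)\le\omega(\infty).
\]
If $\e_n$ denotes \eqref{eps} for these data, then $\limsup\e_n\le\e$ and $\limsup\omega_n(b)\le\omega(b)$.

For large $n$, Proposition \ref{apriori} thus applies to the smooth solution $(\rho^n,u^n,P^n)$ given by (a). Suppose that its lifespan were finite and at most $b^2$. By \eqref{P1}, $u^n$ would stay bounded in $W^{1,\infty}$ up to that time, and Lemma \ref{cont} would contradict (a). So the solution exists on $[0,T]$, $T=b^2$, and
\begin{equation}\label{unif}
N_T(u^n)\lesssim\e_n,\qquad
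\mathcal E_T(u^n)+\|t(\na^2u^n,\na P^n)\|_{L^\infty(0,T;L^2)}\lesssim\|u_0\|_{L^2},
\end{equation}
where the second bound is Lemma \ref{energy}.

\smallskip
\noindent\textbf{(ii) Passage to the limit.} By Lemma \ref{point}, the $u^n$ are locally bounded and equicontinuous for $t>0$. For the densities we argue as in \cite[Section 2]{H26}. By \eqref{P1}, the backward flow from time $t$ to time $s\le t$ moves points by at most $C(\sqrt t-\sqrt s)$. If $s>0$, its Lipschitz constant is at most $(t/s)^C$. Hence
\[
|\rho^n(t,x)-\rho^n(t,y)|\le\omega_n\bigl((t/s)^C|x-y|+C\sqrt s\bigr),\qquad0<s\le t.
\]
Taking $s=\min\{t,s_0\}$ with $s_0$ small gives equicontinuity in $x$, locally uniformly in $t\ge0$. The bound on displacements then gives equicontinuity in $t$.

Along a subsequence, $\rho^n\to\rho$ locally uniformly for $t\ge0$. For $t>0$, $u^n\to u$ locally uniformly and $\na P^n\to\na P$ weakly. The limit solves the equations in distributions, with $\rho(0)=\rho_0$. It inherits \eqref{P1} and \eqref{P2} with $\e$ in place of $N$, the bound $\|u\|_{V^b_T}\lesssim\e$, and the second bound in \eqref{unif}. In particular, $u\in C((0,T];L^2)$.

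It remains to check the initial velocity. For divergence-free $\varphi\in C_c^\infty$, the momentum equation and the energy bound give
\[
\Bigl|\int\bigl((\rho^nu^n)(t)-\rho_0^nu_0^n\bigr)\cdot\varphi\,dx\Bigr|\le C(\varphi,u_0)\,t.
\]
Let $n\to\infty$ and approximate $u_0$ in $L^2$ by such $\varphi$. This shows that $\int(\rho u)(t)\cdot u_0\to\int\rho_0|u_0|^2$ as $t\to0$. Moreover $\int\rho(t)|u_0|^2\to\int\rho_0|u_0|^2$, and $\int(\rho|u|^2)(t)\le\int\rho_0|u_0|^2$ by the energy identity and Fatou's lemma. Expanding the square, we find $\int\rho(t)|u(t)-u_0|^2\to0$. So $(\rho,u,P)$ is a strong solution.

\smallskip
\noindent\textbf{(iii) The bounds \eqref{bounds}.} Since $\kappa<\frac12$ and $\varkappa_1<\frac34$, the bound in $X^1_T$ follows from $\|u\|_{V^b_T}\lesssim\e$, \eqref{P1} and \eqref{P2}. For $X_T^2$, put $h=\min\{1,(t-s)/s\}$. The bound on $\mathcal E_T(u)$ gives $\|u(t)-u(s)\|_{L^2}\lesssim h\|u_0\|_{L^2}$. Using $\|f\|_{L^{12}}\le\|f\|_{L^\infty}^{5/6}\|f\|_{L^2}^{1/6}$ with \eqref{P1} and \eqref{P2}, we get
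\[
t^{\frac5{12}}\|u(t)\|_{L^{12}}+s^{\frac5{12}}h^{-\frac34}\|u(t)-u(s)\|_{L^{12}}\lesssim\e^{\frac56}\|u_0\|_{L^2}^{\frac16}.
\]
Since $\varkappa_2<\frac34$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Here $\omega(r)\le r\|\na\rho_0\|_{L^\infty}$. So \eqref{choiceb} gives $\e\le2\e_0$ and $\omega(b)\le\e_0$, whence $\e+\omega(b)<c_0$. Apply Theorem \ref{main}, and note that $\e_0\le\e_0^{5/6}\|u_0\|_{L^2}^{1/6}$.
\end{proof}

\section{Global existence}\label{s6}

\begin{proof}[Proof of Theorem \ref{global}]
Take $C_1=\frac12$, $C_2=\frac32$, $b=\infty$ and $\theta=\frac1{2\gamma}<1$. For every $r>0$,
\[
\omega(r)\le\min\{2\e_2,Mr^\gamma\}\le(2\e_2)^{1-\theta}M^\theta r^{\frac12}.
\]
Therefore $\e+\omega(\infty)\le3\e_2+(2\e_2)^{1-\theta}M^{1+\theta}$. This is less than $c_0$ when $\e_2$ is small in terms of $M$ and $\gamma$, and Theorem \ref{main} applies.
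\end{proof}

\section{Appendix}

In this appendix $\|\cdot\|$ denotes the norm of $L^2(\R^3)$.

\subsection{Energy estimates}

\begin{lem}\label{energy}
Let $(\rho,u,P)$ be a smooth solution on $[0,T]$ with $t^{1/2}\|u(t)\|_{L^\infty}+t\|\na u(t)\|_{L^\infty}\le K$. Then
\[
\mathcal E_T(u)+\sup_{0<t\le T}t\|(\dot u,\na^2u,\na P)(t)\|\le C(K,C_1,C_2)\|u_0\|.
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $K$. Testing $\rho\dot u=\Delta u-\na P$ with $u$ and with $u_t$ gives
\begin{gather*}
\frac d{dt}\|\sqrt\rho\,u\|^2+2\|\na u\|^2=0,\\
\frac d{dt}\|\na u\|^2+\|\sqrt\rho\,u_t\|^2\le\|\sqrt\rho\,u\cdot\na u\|^2\lesssim t^{-1}\|\na u\|^2.
\end{gather*}
Multiply the second line by $t$ and integrate both. With $g:=\|u_t\|+t^{-1/2}\|\na u\|$, we obtain
\begin{equation}\label{E1}
\sup_{t\le T}\bigl(\|u\|^2+t\|\na u\|^2\bigr)+\int_0^Ttg^2\,dt\lesssim\|u_0\|^2.
\end{equation}
Since $\Delta u$ and $\na P$ are orthogonal in $L^2$,
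\begin{equation}\label{E2}
\|(\dot u,\na^2u,\na P)\|\lesssim g,\qquad\text{and hence}\qquad\|\na\dot u\|\le\|\na u_t\|+Ct^{-\frac12}g.
\end{equation}
Differentiating the equation in time gives
\[
\rho(\p_t+u\cdot\na)u_t-\Delta u_t+\na P_t=\dv(\rho u)\,\dot u-\rho u_t\cdot\na u.
\]
We test with $u_t$ and use \eqref{E2}:
\begin{align*}
\frac12\frac d{dt}\|\sqrt\rho\,u_t\|^2+\|\na u_t\|^2
&=-\int\rho u\cdot\na(\dot u\cdot u_t)\,dx-\int\rho(u_t\cdot\na u)\cdot u_t\,dx\\
&\le Ct^{-\frac12}g\|\na u_t\|+Ct^{-1}g^2\le\frac12\|\na u_t\|^2+Ct^{-1}g^2.
\end{align*}
Thus $\frac d{dt}\bigl(t^2\|\sqrt\rho\,u_t\|^2\bigr)+t^2\|\na u_t\|^2\lesssim tg^2$. Integrate, and conclude with \eqref{E1} and \eqref{E2}.
\end{proof}

\subsection{Continuation of smooth solutions}
Criteria of the following kind are classical \cite{D04,K06}. We include the usual argument for completeness.

\begin{lem}\label{cont}
Let $(\rho,u,P)$ be a smooth solution on $[0,T^*)$, $T^*<\infty$, with $u$ bounded in $W^{1,\infty}$. Then every Sobolev norm of $(\rho-\bar\rho,u)$ is bounded on $[0,T^*)$.
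\end{lem}

\begin{proof}
We work on $[T^*/2,T^*)$, and constants may depend on the solution and on $k$. Put $\sigma=\rho-\bar\rho$. The transport equation keeps $\na\rho$ bounded, and Lemma \ref{energy} gives $u\in L^\infty H^2$ and $u_t\in L^2H^1$. For $k\ge2$ and $|\alpha|\le k$, apply $\p^\alpha$ to the two equations and test them with $\p^\alpha\sigma$ and $\p^\alpha u_t$. The Moser inequalities
\begin{align*}
\|fh\|_{H^k}&\lesssim\|f\|_{L^\infty}\|h\|_{H^k}+\|f\|_{H^k}\|h\|_{L^\infty},\\
\|[\p^\alpha,f]h\|&\lesssim\|\na f\|_{L^\infty}\|h\|_{H^{k-1}}+\|f\|_{H^k}\|h\|_{L^\infty}
\end{align*}
then yield
\begin{gather*}
\frac d{dt}\|\sigma\|_{H^k}^2\lesssim\|\sigma\|_{H^k}^2+\|u\|_{H^k}^2,\\
\frac d{dt}\|\na u\|_{H^k}^2+C_1\|u_t\|_{H^k}^2\lesssim\|u\|_{H^{k+1}}^2+\|u_t\|_{H^{k-1}}^2+\bigl(1+\|u_t\|_{L^\infty}^2\bigr)\|\sigma\|_{H^k}^2.
\end{gather*}
Suppose that $u\in L^\infty H^k$ and $u_t\in L^2H^{k-1}$. The first inequality gives $\sigma\in L^\infty H^k$. In the second, use $\|u_t\|_{L^\infty}^2\lesssim\|u_t\|_{H^1}\|u_t\|_{H^2}$ and absorb the last factor into the left side. Gronwall's lemma gives $u\in L^\infty H^{k+1}$ and $u_t\in L^2H^k$. The lemma follows by induction on $k$.
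\end{proof}

\end{document}
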